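# The Bessa–Montenegro eigenvalue estimate by Cauchy–Schwarz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessa and Montenegro proved the bound $\lambda_1\ge (a-h)^2/4$ for the part of a submanifold lying in a geodesic ball. Here $h$ bounds the mean curvature, and $a$ depends on the dimension, the radius and an upper bound for the ambient curvature. We give a half-page proof from the definition of curvature and the divergence theorem. It quotes no comparison theorem, needs no auxiliary eigenvalue lemma, and has no cases. It also gives the better bound $\lambda_1\ge(a^2-h^2)/4$.

## 1. The theorem and its known proofs

Let $\varphi:M^m\to N$ be an isometric immersion into a complete Riemannian manifold. Its mean curvature vector $H$ is the trace of its second fundamental form $\mathrm{II}$. For $\Omega\subset M$, put

$$\lambda_1(\Omega)=\inf\Big\{\int|\nabla u|^2\Big/\int u^2\ :\ 0\neq u\in C_c^\infty(\operatorname{int}\Omega)\Big\}.$$

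Fix an open geodesic ball $B=B_N(p,r)$ and a number $\kappa$ such that

$$r<\operatorname{inj}(p),\qquad K_N\le\kappa\ \text{ on }B,\qquad r\le \frac{\pi}{2\sqrt\kappa}\ \text{ if }\kappa>0. \tag{1}$$

Let $c(t)=c_\kappa(t)$ be $k\cot kt$, $1/t$ or $k\coth kt$, according as $\kappa=k^2$, $0$ or $-k^2$, with $k>0$. The main proof uses only the properties

$$c'=-c^2-\kappa,\qquad c(t)=O(1/t)\ \text{ as }t\to0,\qquad c\ge c(r)\ge0\ \text{ on }(0,r].$$

Set

$$a=(m-1)\,c(r),\qquad h=\sup_{\varphi^{-1}(B)}|H|.$$

**Theorem 1** (Bessa–Montenegro [1, Theorem 4.2]). *Assume (1), $p\notin\varphi(M)$, and $|H|\le a$ on $\varphi^{-1}(\overline B)$. Then every component $\Omega$ of $\varphi^{-1}(\overline B)$ satisfies*

$$\lambda_1(\Omega)\ge \frac{(a-h)^2}{4}.$$

The statement in [1] lists five ways of choosing $r$, whose purpose is to secure these hypotheses. Section 4 checks them. It also corrects two slips in the printed statement and shows by example that corrections are necessary.

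**Previous results.** Theorem 1 extends estimates of McKean [2] and Cheung–Leung [3]. For minimal submanifolds, sharp bounds are due to Cheng–Li–Yau [4] and Bessa–Montenegro [5]. Further extensions appear in [6, 7, 8].

The simplest earlier proof I know has four steps. Let $\rho$ be the distance from $p$.

1. Quote the Hessian comparison theorem for $\rho$ on $N$.
2. Restrict the Hessian to $M$ and take its trace in a frame adapted to $\nabla\rho$.
3. Bound the mean curvature term pointwise, with $r$ chosen so that $\Delta_M\rho\ge a-h>0$.
4. Apply a lemma that turns such an inequality into an eigenvalue bound.

In [1, 3], the last step is Young's inequality with an optimized parameter. Its shortest forms expand $\int|\nabla u+\beta u\nabla\rho|^2\ge0$, or apply Barta's inequality to $e^{-\beta\rho}$, with $\beta=(a-h)/2$. See [5, 9, 10] for arguments of this kind.

## 2. What is new

It is easier to prove a stronger statement, which has no hypothesis on $H$.

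**Theorem 2.** *Assume (1), and let $U\subset M$ be open with $\varphi(U)\subset\overline B\setminus\{p\}$. Then*

$$a^2\int u^2\ \le\ \int\big(4|\nabla u|^2+|H|^2u^2\big)\qquad\text{for all }u\in C_c^\infty(U). \tag{2}$$

Under the hypotheses of Theorem 1, this gives

$$\lambda_1(\Omega)\ \ge\ \frac{a^2-h^2}{4}\ =\ \frac{(a-h)^2}{4}+\frac{h(a-h)}{2}. \tag{3}$$

This implies Theorem 1, and is strictly better whenever $0<h<a$. Neither completeness of $M$ nor compactness of $\Omega$ is needed.

The contribution is the direct proof in Section 3, together with the improvement (3). The proof keeps the radial vector field of [1, 3] and simplifies the argument in two ways.

* **Steps 3 and 4 become one use of Cauchy–Schwarz.** Integration by parts produces the single vector $2\nabla u+uH$. Its summands are tangent and normal, so its squared length is the integrand on the right of (2). We never estimate $H$, arrange that $\Delta_M\rho>0$, or choose a parameter.
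* **Steps 1 and 2 become one derivative and the chain rule.** We compute on the cone joining $M$ to $p$. This needs no index lemma, no transfer of fields to a model space, and no comparison theory for matrix Riccati equations as in [11].

**Credit.** The individual devices are classical. The completed square in (4) below is the Legendre–Picone device from Sturm theory. It proves in place the one consequence of Hessian comparison that is needed. Estimating the tangential divergence of a radial field through Jacobi fields goes back at least to Hoffman–Spruck [12].

The form $\int(4|\nabla u|^2+|H|^2u^2)$ is familiar from universal eigenvalue inequalities [13] and from Hardy inequalities on submanifolds [14, 15], and I take the orthogonality idea from that literature. See also [16] for recent inequalities with a mean curvature potential. I claim no priority for inequalities of type (2) in Euclidean or Hadamard spaces.

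## 3. The proof

Write $D$ for the covariant derivative of $N$, a prime for the derivative in $t$, and $\top$ for projection onto $TM$. We identify $e\in TM$ with $d\varphi(e)$.

**Proof of Theorem 2.** On $U$, write $\varphi=\exp_p(\rho\,\xi)$, with smooth maps $\rho:U\to(0,r]$ and $\xi:U\to T_pN$, $|\xi|=1$. Put

$$F(x,t)=\exp_p(t\,\xi(x)),\qquad T=\partial_tF,\qquad \nu(x)=T(x,\rho(x)).$$

Then $|T|=1$ and $T'=0$.

*Along a ray.* Fix $x\in U$ and any orthonormal basis $e_1,\dots,e_m$ of $T_xM$. Let $J_i(t)=\partial_{e_i}F(x,t)$. Then $J_i(0)=0$, and commuting derivatives gives

$$J_i'=D_{e_i}T,\qquad J_i''=-R(J_i,T)T.$$

Since $|T|=1$, we have $J_i'\perp T$, and hence $J_i\perp T$. So, for $0<t<\rho(x)$,

$$\big(\langle J_i',J_i\rangle-c|J_i|^2\big)'=|J_i'-cJ_i|^2+\kappa|J_i|^2-\langle R(J_i,T)T,J_i\rangle\ \ge\ 0. \tag{4}$$

The differentiated quantity tends to $0$ as $t\to0$, because $|J_i|=O(t)$. It is therefore nonnegative at $t=\rho(x)$. There the chain rule, applied to $\varphi(x)=F(x,\rho(x))$ and to $\nu$, gives

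$$e_i=J_i+e_i(\rho)\,\nu,\qquad D_{e_i}\nu=J_i'. \tag{5}$$

Thus $|J_i|^2=1-\langle e_i,\nu\rangle^2$, and

$$\sum_i\langle D_{e_i}\nu,e_i\rangle=\sum_i\langle J_i',J_i\rangle\ \ge\ c(\rho)\big(m-|\nu^\top|^2\big)\ \ge\ a. \tag{6}$$

*On $M$.* For any vector field $Y$ along $\varphi$, we have $\langle D_{e_i}Y^\perp,e_i\rangle=-\langle Y,\mathrm{II}(e_i,e_i)\rangle$. Hence

$$\operatorname{div}Y^\top=\sum_i\langle D_{e_i}Y,e_i\rangle+\langle Y,H\rangle. \tag{7}$$

Take $Y=u^2\nu$. The left side of (7) integrates to zero, so (6) and Cauchy–Schwarz give

$$a\,\|u\|_2^2\ \le\ -\int\langle u\nu,\ 2\nabla u+uH\rangle\ \le\ \|u\|_2\,\|2\nabla u+uH\|_2. \tag{8}$$

Since $a\ge0$ and $\nabla u\perp H$, squaring gives (2). ∎

**Proof of (3), and hence of Theorem 1.** Take $U=\operatorname{int}\Omega$ in Theorem 2 and use $|H|\le h$ on $U$.

This last bound needs a short check, only because [1] defines $h$ by the open ball and $\Omega$ by the closed ball. We may assume $a>0$, since otherwise (3) is trivial. Suppose $\rho=r$ at a point of $U$. Then $\rho$ has a local maximum there. By (5), $\nabla\rho=\nu^\top$ on $U$, so at that point (6) and (7) give

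$$0\ge\Delta\rho\ge m\,c(r)-|H|\ge c(r)>0.$$

This is impossible. Thus $\varphi(U)\subset B$, and $|H|\le h$ on $U$. ∎

## 4. The five cases of the original statement

We follow the numbering of the arXiv version of [1]. Let $\kappa(p,s)$ and $h(p,s)$ be the suprema of $K_N$ and $|H|$ over $B_N(p,s)$, so that $h=h(p,r)$. Put $\iota=\operatorname{inj}(p)\in(0,\infty]$.

**Items 1, 2, 3 and 5.** Take $\kappa=\kappa(p,\iota)$. These items require $r<\iota$ and the following conditions. Item 5 repeats items 2 and 3 with $\iota=\infty$.

| Item | $\kappa$ | Condition |
|---|---|---|
| 1 | $k^2$ | $r<\pi/(2k)$ and $h(p,\iota)<(m-1)k\cot kr$ |
| 2 | $0$ | $h(p,\iota)<(m-1)/r$ |
| 3, first alternative | $-k^2$ | $h(p,\iota)<(m-1)k$ |
| 3, second alternative | $-k^2$ | $h(p,\iota)<(m-1)k\coth kr$ |

In each row, (1) holds and $|H|\le h(p,\iota)<a$ on $\varphi^{-1}(\overline B)$. So Theorem 1 applies. The asserted bound is $(a-h)^2/4$, except in the third row, where it is the smaller number $((m-1)k-h)^2/4$.

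**Item 4.** Here $\iota=\infty$, and $r$ is obtained from an auxiliary radius $s$ so that

$$r\le\frac{\pi}{2\sqrt{\kappa(p,s)}},\qquad h(p,s)\le(m-1)\,c_{\kappa(p,s)}(r).$$

We require $s>r$. Take $\kappa=\kappa(p,r)\le\kappa(p,s)$. Since $c_\kappa(r)$ decreases in $\kappa$, the hypotheses of Theorem 1 hold. Its conclusion is the asserted bound.

**The two corrections.**

(a) The first alternative of item 3 is printed with $m-1$ in place of $(m-1)k$. The factor is present in the corollary that follows in [1]. For $k\ge1$, the printed version follows from the version above.

For $k<1$ and $m\ge2$, the printed version is false. A totally geodesic $\mathbb H^m(-k^2)\subset\mathbb H^{m+1}(-k^2)$ has $h=0$, and $\lambda_1(\Omega)\to(m-1)^2k^2/4<(m-1)^2/4$ as $r\to\infty$.

(b) Item 4 is printed without the condition $s>r$. The proof in [1] uses $a-h>0$, which data on a smaller ball cannot guarantee.

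For a counterexample, give $\mathbb R^3$ a metric $dt^2+f(t)^2g_{S^2}$ with pole $p$, where $f(t)=\sin t$ for $t\le2$ and $-f''/f$ is unbounded above. Take a properly embedded noncompact surface that misses $p$ and meets $B_N(p,1)$ in a totally geodesic disc. The printed rule gives $r=\pi/2$ and the bound $h^2/4$. A small sharp bump in $B_N(p,\pi/2)\setminus\overline{B_N(p,1)}$ makes $h$ arbitrarily large. But the component containing the disc has $\lambda_1$ at most that of the fixed disc.

## 5. Two consequences

The global estimate of [1, Corollary 4.4] and [3] improves in the same way.

**Corollary 3.** *Let $N$ be complete and simply connected, with $K_N\le-k^2<0$. If $|H|\le\beta<(m-1)k$, then*

$$\lambda_1(M)\ \ge\ \frac{(m-1)^2k^2-\beta^2}{4}\ \ge\ \frac{((m-1)k-\beta)^2}{4}.$$

*Proof.* By the Cartan–Hadamard theorem, $N$ is noncompact and has infinite injectivity radius. Given $u\in C_c^\infty(M)$, choose $p$ outside the compact set $\varphi(\operatorname{supp}u)$. Choose $r$ so large that $B$ contains this set. Apply (2) with $U=\varphi^{-1}(B\setminus\{p\})$, and use $a\ge(m-1)k$. ∎

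Rescaling the radial field improves the constant further. This is not needed for Theorem 1.

**Proposition 4.** *Inequality (2) remains true with $a$ replaced by $m\,c(r)$ if $\kappa\ge0$, and by $mk\coth kr-k\tanh kr$ if $\kappa=-k^2$. For $\kappa\ge0$, this constant in (2) is optimal.*

*Proof.* We may assume $c(r)>0$. Let $X=\nu/c(\rho)$, so that $|X|\le1/c(r)$. Since $(1/c)'=1+\kappa/c^2$ and $\nabla\rho=\nu^\top$, inequality (6) gives

$$\sum_i\langle D_{e_i}X,e_i\rangle\ \ge\ m+\frac{\kappa\,|\nu^\top|^2}{c(\rho)^2}\ \ge\ m+\frac{\min(\kappa,0)}{c(r)^2}.$$

Taking $Y=u^2X$ in (7) and arguing as in (8), we obtain

$$\Big(m\,c(r)+\frac{\min(\kappa,0)}{c(r)}\Big)\|u\|_2\le\|2\nabla u+uH\|_2.$$

The coefficient on the left is the stated constant. For $\kappa\ge0$, equality holds with $u=1$ on the geodesic sphere of radius $r$ in the simply connected $(m+1)$-dimensional space form of curvature $\kappa$, where $|H|=m\,c(r)$. ∎
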